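\documentclass[aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{First-order phase transitions in polynomial time: Parallel tempering in the system size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the time that the {\em parallel tempering method} (PT) needs to reach equilibrium at a first-order transition. In the version proposed here, all replicas have the same temperature and live on periodic lattices that grow one site at a time. For the square-lattice Blume-Emery-Griffiths (BEG) ferromagnet, and for a general class of nearest-neighbor ferromagnets, we prove that the method equilibrates in a time polynomial in the linear size $L$, at all sufficiently low temperatures and for arbitrary fields. It uses no weights, no free energies and no symmetry between the phases. In contrast, at the low-temperature coexistence of the BEG model with $K\neq3J$, the PT in temperature needs a time exponential in $L$, for any set of temperatures and any exchange rule.
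\end{abstract}

\maketitle

\section{Introduction}

A local Monte Carlo dynamics passes from one coexisting phase to another by creating an interface, which takes a time exponential in the size of the lattice. Multicanonical and Wang-Landau sampling \cite{berg}, cluster algorithms \cite{sw} and the parallel tempering method (PT) \cite{nemoto} are the usual remedies. The PT is attractive because it needs neither estimated weights nor moves tailored to the model. Fiore \cite{fiore} applied it to the Blume-Emery-Griffiths (BEG) model \cite{beg}. He found numerically that exchanges between nonadjacent temperatures remove the hysteresis for $L\le40$, and obtained precise transition points. Further numerical studies can be found in Refs.~\cite{fiore2,neuhaus}.

Whether the PT can remain efficient as $L$ grows is a separate question, and the rigorous answers known to us concern mean-field models. The PT in temperature is fast for the mean-field Ising model \cite{madras}, but exponentially slow at the first-order transitions of the mean-field Potts and BEG models \cite{bhatnagar,ebbers}. Changing the interpolating distributions can help \cite{bhatnagar}, and Rudzis \cite{rudzis} has recently obtained in this way a polynomial relaxation time for the mean-field Potts model. That construction uses the explicit mean-field entropy.

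On the lattice, even the Swendsen-Wang algorithm is slow at a strong first-order transition \cite{bct}. Polynomial samplers do exist, but the general ones compute partition functions from a cluster expansion \cite{hpr}. Local dynamics has been shown to be fast within one phase \cite{gs,gg}. In recent works of this kind, phases unrelated by symmetry are treated separately and then combined by means of estimated weights \cite{galanis,he}.

In this paper we prove that a PT made only of Metropolis flips and pair exchanges overcomes the first-order barrier of the square-lattice BEG model in polynomial time. The relative weights of the phases are produced by the dynamics itself. To our knowledge, this is the first such result for a short-range model whose phases are not related by symmetry. We also show that the PT of Ref.~\cite{fiore} is exponentially slow in the same situation.

The tempering parameter will be the number of sites. Ensembles of variable size, with adjusted weights, were introduced by Iba \cite{iba}. Exchanges with coarser lattices were used by Weare \cite{weare}, and exchanges along a boundary defect by Hasenbusch \cite{hasenbusch}. The new ingredient here is that the lattice shrinks without ever acquiring a surface, so that the balance between the phases is kept automatically.

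Section II defines the model and Sec.~III the method. The results are stated and proved in Sec.~IV, and Sec.~V contains the conclusions.

\section{Model}

On the $L\times L$ square lattice with periodic boundary conditions, $L\ge3$, the BEG Hamiltonian is
\begin{equation}
{\cal H}=-J\sum_{(x,y)}\sigma_x\sigma_y-K\sum_{(x,y)}\sigma_x^2\sigma_y^2+D\sum_x\sigma_x^2,\qquad \sigma_x\in\{0,\pm1\}.
\end{equation}
We assume $J>0$ and $K>-J$. It can be rewritten as
\begin{equation}
{\cal H}=\sum_{(x,y)}W(\sigma_x,\sigma_y)+\sum_x u_{\sigma_x},
\label{ham}
\end{equation}
with $W(s,s)=0$, $W(+,-)=2J$, $W(0,\pm)=(J+K)/2$ and $u_s=(D-2J-2K)s^2$.

Our main result holds for every model of the form (\ref{ham}) with $r\ge2$ spin values, arbitrary site energies $u_s$, and a symmetric $W$ such that $W(s,s)=0$ and $0<w\le W(s,s')\le W_{\max}$ for $s\ne s'$. Here $w$ and $W_{\max}$ are the extreme values. With $\beta=1/k_BT$, we write
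\[
\kappa=\beta w,\qquad b=\beta W_{\max}.
\]

\section{Parallel tempering method}

Number the sites row by row and call the first $n$ of them {\em active}. The lattice $G_n$ has a bond between horizontally adjacent active sites, with periodic boundary conditions. It also has a bond from each active site to the next active site of its column, the last one being joined to the first. (Columns of length one or two give a loop or a double bond.) Thus $G_{LM}$ is the $L\times M$ torus. For other values of $n$ there is an incomplete row, whose two ends are dislocations.

Let ${\cal H}_n$ be given by Eq.~(\ref{ham}), with the first sum taken over the bonds of $G_n$ and the second over all $L^2$ sites. Let $\mu_n$ be its Gibbs distribution at inverse temperature $\beta$. Inactive spins are independent, so $\mu_0$ is a product distribution, and $\mu_{L^2}$ is the one we want to sample. The lattices $G_{n-1}$ and $G_n$ differ in at most five bonds.

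We interpolate linearly between consecutive lattices. Put $R=\lceil25b^2L^2\rceil$ and $N=RL^2$. For $k=R(n-1)+i$ with $0\le i\le R$, the $k$-th replica $X_k$ has the distribution
\begin{equation}
\pi_k\propto\exp\{-\beta[(1-i/R){\cal H}_{n-1}+(i/R){\cal H}_n]\},\qquad 0\le k\le N .
\end{equation}
The dynamics runs in continuous time and has two kinds of moves. At rate one, each spin of each replica proposes one of its other $r-1$ values at random, and accepts it by the Metropolis rule. Also at rate one, each pair $(k-1,k)$ proposes to exchange configurations, and does so with probability
\begin{equation}
\min\left\{1,\frac{\pi_{k-1}(X_k)\,\pi_k(X_{k-1})}{\pi_{k-1}(X_{k-1})\,\pi_k(X_k)}\right\}.
\end{equation}
This ratio involves at most five bonds. The dynamics is reversible with respect to $\Pi=\prod_k\pi_k$. Nonadjacent exchanges may be added without affecting the proofs.

The simulation is started by adding replicas one at a time. We begin with an exact sample of $\pi_0$. At stage $k=1,\dots,N$, we move each existing configuration up by one position, put a new sample of $\pi_0$ at position $0$, and run the PT on positions $0,\dots,k$. Gradual initializations of this kind are standard in the theory of sampling \cite{lovasz}.

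The reason for this choice of lattices is the following. Each of them looks like the square lattice everywhere except at two points. Hence there is no surface free energy, and phases that coexist on the largest lattice coexist on the smaller ones. A configuration can travel down without leaving its phase, until the lattice is thin enough for the Metropolis algorithm to cross the barrier.

\section{Analytical results}

We denote by $\langle\cdot\rangle$ and $\|\cdot\|_p$ the average and the $L^p$ norm under $\Pi$. By $P_tF(X)$ we denote the mean of an observable $F$ at time $t$ when the initial state is $X$.

\medskip\noindent{\bf Theorem 1.} {\em There are constants $\kappa_0$, depending only on $r$, and $C_1$, depending only on $r$ and $W_{\max}/w$, with the following property. Let $\beta w\ge\kappa_0$, let the site energies be arbitrary, let $0<\epsilon<1/2$, and put}
\[
t_*=(e^bL/\epsilon)^{C_1}.
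\]
{\em (a) For every function $F$ of the replicas with $|F|\le1$, and all $t\ge t_*$, we have $\|P_tF-\langle F\rangle\|_2\le\epsilon$. In particular, the equilibrium autocovariance of $F$ at time $t$ is at most $\epsilon$.}

{\em (b) If each stage of the initialization lasts a time $t_*$, the final joint distribution of the replicas is within $\epsilon$ of $\Pi$ in total variation.}

\medskip
There are $O(b^2L^4)$ replicas, so the total number of moves is polynomial in $L$ and $1/\epsilon$. The exponent depends neither on the temperature nor on $D$. The theorem therefore covers the low-temperature coexistence line and its whole neighborhood, without requiring its location.

For comparison, consider the PT of Ref.~\cite{fiore}, in which all replicas have the same $L$ and $D$ and differ in temperature.

\medskip\noindent{\bf Theorem 2.} {\em Consider the BEG model with $K\ne3J$ and $\beta$ large enough. There is $c_1>0$ such that, for all large $L$, there is a value $D_L$ at which the three phases have weights $1/3+o(1)$ and the following holds. Take any $N'$ replicas at any temperatures, one of them at $\beta$. Update the spins by the Metropolis rule at rate one, and use any exchange rule that permutes the configurations and preserves the product distribution. Then some observable with values $\pm1$ has equilibrium autocovariance at least $1/2$ for all $t\le e^{c_1L}/N'$.}

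\medskip
Theorem 2 is the lattice counterpart of the energy bottleneck of Refs.~\cite{bhatnagar,ebbers}. The exception $K=3J$ is natural. There $D=8J$ gives the three-state Potts model, whose three ordered phases have the same energy. This is the main example of Ref.~\cite{fiore}. The other two ratios studied there, $K/J=0$ and $3.3$, fall under Theorem 2 at low enough temperatures.

In what follows $C$ and $c$ are positive constants that depend only on $r$, unless otherwise stated, and $\kappa\ge\kappa_0$ is large.

\subsection{The phases on a lattice with dislocations}

Fix an integer $\ell\ge10$, put $n_0=20\ell L$, and let $n_0\le n\le L^2$. We draw $G_n$ on a flat torus, with its $M\ge20\ell$ complete rows at integer heights and the incomplete row at height $M+1/2$. Every face lies in a unit square. All faces have four bonds, except for at most two that have five.

A bond is {\em broken} if its two spins differ. Two broken bonds are neighbors if they lie on a common face. A {\em wall} $\gamma$ is a connected component of broken bonds, together with the spins at their ends. It has $|\gamma|\ge2$ bonds and energy $W(\gamma)\ge w|\gamma|$. Its {\em support} consists of the sites of the faces it touches, and has at most $8|\gamma|$ sites. At most $C^k$ walls of size $k$ contain a given bond. Two walls are {\em compatible} if they touch no common face.

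Suppose the support has diameter at most $\ell$ in the graph distance. Then it lies in a square of side $\ell$, and the wall separates the lattice into an outer component and inner components $I_i$. By planarity, the spins of the support take a single value on each component, say $m$ on the outer one and $m_i$ on $I_i$. Put ${\rm int}\,\gamma=\bigcup_iI_i$. The {\em hull} of $\gamma$ is the union of its support and its interior, and $d(\gamma)$ is the graph diameter of the hull. If $d(\gamma)\le\ell$, we call $\gamma$ a {\em droplet}, or an $m$-droplet.

A wall enclosed by a droplet is a droplet with no larger diameter. A wall with $k\le\ell/5$ bonds, or any droplet with $k$ bonds, has its hull in a square of side $k+1$, whose sites are within graph distance $5k$ of each other. Hence every wall that is not a droplet has $|\gamma|>\ell/5$, and every droplet satisfies
\begin{equation}
d(\gamma)\le5|\gamma|,\qquad |{\rm int}\,\gamma|\le6\,d(\gamma)^2\le30\,d(\gamma)|\gamma| .
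\label{geo}
\end{equation}

The {\em phase} $\Omega_m$ is the set of configurations whose active spins are obtained from the constant $m$ by inserting droplets. Its weight is $p_n(m)=\mu_n(\Omega_m)$. For $n>n_0$ we use the drawing of $G_{n-1}$ for $G_n$ as well, and let $v$ be the $n$-th site. The block $B_n$ consists of the active sites of $G_n$ in the square of half-side $6\ell$ centered at $v$.

\medskip\noindent{\bf Lemma 1.} {\em Let $\delta=CL^2e^{-c\kappa\ell}$, with suitable $C$ and $c$, and assume $\delta\le1/2$. There are numbers $a_m\ge0$, independent of $n$, such that the following holds. Call $m$ relevant if $a_m\ell\le\kappa/120$.}

{\em (i) The relevant phases have total weight at least $1-\delta$.}

{\em (ii) For relevant $m$, $\;e^{-a_mn}/(2re^2)\le p_n(m)\le e^2e^{-a_mn}$.}

{\em (iii) For relevant $m$ and $n>n_0$, the distributions of the spins outside $B_n$ under $\mu_n(\cdot|\Omega_m)$ and $\mu_{n-1}(\cdot|\Omega_m)$ are at $\ell^1$ distance at most $\delta$.}

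\medskip
Parts (i) and (ii) are known for ordinary tori \cite{borgs}. We adapt Zahradn\'{\i}k's version of the Pirogov-Sinai theory \cite{zahradnik} to $G_n$, and give the argument in full.

\medskip\noindent{\em Proof.} For a set $\Lambda$ of active sites, let $\partial\Lambda$ be the set of its sites that lie on a face not contained in $\Lambda$. Let $Z_m(\Lambda)$ be the partition function of the configurations on $\Lambda$ obtained from the constant $m$ by inserting droplets with hulls in $\Lambda$. Sum over the interior of each outermost droplet, multiply and divide by $Z_m(I_i)$, and iterate. This gives
\begin{equation}
Z_m(\Lambda)=e^{-\beta u_m|\Lambda|}\sum\prod_\gamma z(\gamma),\qquad
z(\gamma)=e^{-\beta W(\gamma)}\prod_i\frac{Z_{m_i}(I_i)}{Z_m(I_i)},
\label{gas}
\end{equation}
where the sum runs over compatible families of $m$-droplets with hulls in $\Lambda$. The outermost droplets have the same distribution in this gas as in the spin system. Let $Z'_m\le Z_m$ be defined by Eq.~(\ref{gas}) with the truncated weights $\min\{z(\gamma),e^{-\kappa|\gamma|/2}\}$.

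For large $\kappa$, the truncated weights satisfy the hypothesis of the Koteck\'y-Preiss theorem \cite{kp}, with its two auxiliary functions equal to $|\gamma|/4$ and $\kappa|\gamma|/4$. The theorem gives the following. For any set of allowed droplets, the logarithm of the partition function of the gas is $\sum_{\cal C}\phi({\cal C})$. The sum runs over clusters, that is, sets of allowed droplets connected by incompatibility. The term $\phi({\cal C})$ depends only on the droplets of ${\cal C}$, and for every site $x$
\begin{equation}
\sum_{{\cal C}:\,x\in{\rm supp}\,{\cal C}}|\phi({\cal C})|\,e^{\kappa|{\cal C}|/4}\le1,\qquad |{\cal C}|=\sum_{\gamma\in{\cal C}}|\gamma| .
\label{kp}
\end{equation}

Using the $m$-droplets of the infinite square lattice, define
\[
f_m=\beta u_m-\sum_{{\cal C}:\,0\in{\rm supp}\,{\cal C}}\frac{\phi({\cal C})}{|{\rm supp}\,{\cal C}|},\qquad f=\min_mf_m,\qquad a_m=f_m-f .
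\]
In $G_n$, share each $\phi({\cal C})$ equally among the sites of its support. Let $s_x$ be the smaller of $\ell$ and the distance from $x$ to $\partial\Lambda$ and to the five-sided faces. The clusters at $x$ with $|{\cal C}|\le cs_x$ are those of the square lattice. By (\ref{kp}), the share of $x$ differs from its square-lattice value by at most $2e^{-c\kappa(1+s_x)}$. Summing over $x$ gives at most $Ce^{-c\kappa}(|\partial\Lambda|+1)+2L^2e^{-c\kappa\ell}$, so that
\begin{equation}
\big|\ln Z'_m(\Lambda)+f_m|\Lambda|\big|\le|\partial\Lambda|+1 .
\label{bulk}
\end{equation}

Next we show, by induction on $|\Lambda|$, that for all $m$
\begin{equation}
Z_m(\Lambda)\le\exp[-(f+\alpha_m)|\Lambda|+|\partial\Lambda|+1],\qquad
\alpha_m=\min\Big\{\frac{a_m}2,\frac{\kappa}{120\ell}\Big\}.
\label{upper}
\end{equation}
For an $m$-droplet with hull in $\Lambda$, apply the induction hypothesis to the numerators in Eq.~(\ref{gas}), and (\ref{bulk}) to the denominators. The sets $\partial I_i$ are nonempty and lie in the support, so $\sum_i(|\partial I_i|+1)\le16|\gamma|$. We get
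\begin{equation}
z(\gamma)\le\exp[-(\kappa-32)|\gamma|+a_m|{\rm int}\,\gamma|].
\label{peierls}
\end{equation}
Call $\gamma$ {\em small} if $a_md(\gamma)\le\kappa/120$, and {\em big} otherwise. By (\ref{geo}) and (\ref{peierls}), the weight of a small droplet is not affected by the truncation. Moreover, the $m$-droplets enclosed by a small one are small.

Fix the family ${\cal G}$ of those outermost droplets that are big, and let $\Lambda_{\cal G}$ be $\Lambda$ with their interiors removed. The rest of the configuration on $\Lambda_{\cal G}$ contributes at most $Z'_m(\Lambda_{\cal G})$, and $|\partial\Lambda_{\cal G}|\le|\partial\Lambda|+8\sum_{\gamma\in\cal G}|\gamma|$. Using (\ref{bulk}) there and the induction hypothesis in the interiors,
\[
Z_m(\Lambda)\le e^{-f|\Lambda|+|\partial\Lambda|+1}\sum_{\cal G}e^{-a_m|\Lambda_{\cal G}|}\prod_{\gamma\in\cal G}e^{-(\kappa-24)|\gamma|}.
\]
By (\ref{geo}), $a_m|\Lambda_{\cal G}|/2+\sum_{\gamma\in\cal G}\kappa|\gamma|/4\ge\alpha_m|\Lambda|$. It remains to check that
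\begin{equation}
\sum_{\cal G}e^{-a_m|\Lambda_{\cal G}|/2}\prod_{\gamma\in\cal G}e^{-\kappa|\gamma|/2}\le1 .
\label{tiles}
\end{equation}
If $a_m=0$, there are no big droplets and this is trivial. Otherwise, each term describes a tiling of $\Lambda$ by single sites, of weight $e^{-a_m/2}$, and by interiors of big droplets, of weight $e^{-\kappa|\gamma|/2}$. A big droplet has $|\gamma|\ge k_0=\max\{2,\kappa/(600a_m)\}$. The big droplets that enclose a given site thus have total weight at most $e^{-\kappa k_0/4}$. This is at most $e^{-\kappa/2}$ if $a_m\ge1$ and at most $2400a_m/\kappa^2$ if $a_m<1$, hence at most $1-e^{-a_m/2}$ in both cases. So the tiles that cover a given site have total weight at most one. Summing repeatedly over the tile that covers the first uncovered site gives (\ref{tiles}), and with it (\ref{upper}).

We can now prove (i) and (ii). Let $Z$ be the partition function of the active spins. By (\ref{bulk}), $Z\ge e^{-fn-1}$. Given a configuration, fill each outermost droplet with its outer spin value. The result $\hat\sigma$ retains exactly the walls that are not droplets. Suppose these have $k$ bonds in all. Applying (\ref{upper}) to the $r$ level sets of $\hat\sigma$, the configurations with this $\hat\sigma$ contribute at most $e^{-fn+r-(\kappa-8)k}$ to $Z$. A nonconstant $\hat\sigma$ is determined by its walls. Therefore the probability of belonging to no phase is at most
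\[
e^{r+1}\Big[\exp\Big(2L^2\sum_{k>\ell/5}C^ke^{-(\kappa-8)k}\Big)-1\Big]\le\delta/2 .
\]
If $m$ is not relevant, then $\alpha_m\ge\kappa/(240\ell)$. Since $n\ge400\ell^2$, (\ref{upper}) gives $p_n(m)\le e^{2-\kappa\ell}$. This proves (i), and also shows that $Z\le2re^{-fn+1}$. If $m$ is relevant, all $m$-droplets are small, so $Z_m=Z'_m$ and (ii) follows from (\ref{bulk}).

For (iii), call a droplet {\em near} if its hull meets the square of half-side $2\ell$ around $v$, and {\em far} if its hull is not contained in $B_n$. Droplets that are not near are the same in $G_n$ and $G_{n-1}$, and have the same weights. A droplet that encloses a far one is far. Hence the spins outside $B_n$ are obtained from the family ${\cal F}$ of far droplets of the gas, by the same random rule on both lattices. On either lattice, the probability of ${\cal F}$ is proportional to
\[
\prod_{\gamma\in\cal F}z(\gamma)\;\exp\sum_{\cal C}\phi({\cal C}),
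\]
where ${\cal C}$ runs over the clusters of droplets that are not far and are compatible with ${\cal F}$.

In the ratio of the two probabilities, the clusters with no near droplet cancel. A cluster with a near droplet can be excluded by ${\cal F}$ only if it extends from distance $3\ell$ to distance $5\ell$ from $v$, which requires $|{\cal C}|\ge c\ell$. By (\ref{kp}), such clusters contribute at most $C\ell^2e^{-c\kappa\ell}$. The ratio is thus constant up to a factor $\exp(\pm C\ell^2e^{-c\kappa\ell})$. Since both distributions are normalized, (iii) follows. \hfill$\square$

\subsection{Removing the sites one at a time}

Let $Q_j$ be the operation that resamples the spins in $B_j$ from $\mu_{j-1}$, conditionally on the other spins. For $j\le n_0$ we take $B_j$ to be the whole lattice. These operations appear only in the proof, not in the algorithm.

Start from $\sigma^n$ with distribution $\mu_n$, and obtain $\sigma^{j-1}$ from $\sigma^j$ by applying $Q_j$, for $j=n,n-1,\dots,\min\{n,n_0\}$. The last configuration is independent of all the previous ones. Let $\lambda_j$ be the distribution of $\sigma^j$, and put $A=2re^4$.

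\medskip\noindent{\bf Lemma 2.} {\em For $\min\{n,n_0\}\le j\le n$ and every function $0\le g\le2$,}
\[
\lambda_j(g)\le A\,\mu_j(g)+6AL^2\delta .
\]

\noindent{\em Proof.} The case $j=n$ is trivial, so let $n>n_0$. We keep the weights of the phases frozen at their initial values, and define
\[
\nu_j=\sum_{m\ {\rm relevant}}p_n(m)\,\mu_j(\cdot|\Omega_m).
\]
By Lemma 1(ii), $p_n(m)\le Ap_j(m)$ for $j\le n$. Thus $\nu_j=h_j\mu_j$, where $0\le h_j\le A$ and $h_j$ is constant on each phase. In the $\ell^1$ norm, Lemma 1(i) and (iii) give
\[
\|\mu_n-\nu_n\|\le\delta,\qquad\|\nu_jQ_j-\nu_{j-1}Q_j\|\le\delta .
\]

Two configurations that belong to phases and agree outside $B_j$ belong to the same phase. To see this, take an active site $x$ at horizontal distance $10\ell$ from the center of $B_j$. The phase is the outer spin value of the outermost droplet enclosing $x$, or $\sigma_x$ if there is none. This can be read outside $B_j$.

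Now let $\sigma$ have distribution $\mu_{j-1}$ and let $\sigma'$ be obtained from it by $Q_j$. Since $Q_j$ is reversible for $\mu_{j-1}$,
\[
\|\nu_{j-1}Q_j-\nu_{j-1}\|\le{\bf E}\,|h_{j-1}(\sigma)-h_{j-1}(\sigma')|\le2A\delta,
\]
because the difference vanishes when both configurations lie in relevant phases. Adding these errors over at most $L^2$ steps gives $\|\lambda_j-\nu_j\|\le3AL^2\delta$. The lemma follows from $\nu_j\le A\mu_j$. \hfill$\square$

\subsection{Tempering in the size: proof of Theorem 1}

The argument applies to the PT on the positions $0,\dots,k'$, for any $k'\le N$. Let ${\cal E}(F)$ be its Dirichlet form, that is, one half of the sum over all moves $X\to X'$ of $\Pi(X)$ times the rate of the move times $[F(X')-F(X)]^2$. We need three simple estimates.

The first concerns shifts of the replicas. The function $\ln(\pi_{l-1}/\pi_l)$ ranges over an interval of length at most $\theta=5b/R$, and its mean under $\pi_l$ is not positive. Hoeffding's lemma bounds the mean of $(\pi_{l-1}/\pi_l)^2$ by $e^{\theta^2/2}$. Since $N\theta^2\le1$, for any $i\le k$ we have
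\begin{equation}
\rho(X)=\prod_{l=i+1}^k\frac{\pi_{l-1}(X_l)}{\pi_l(X_l)},\qquad\|\rho\|_2^2\le e^{1/2}<2 .
\label{shift}
\end{equation}

The second concerns exchanges. Each is accepted with probability at least $e^{-\theta}\ge1/e$. Hence the mean square change of $F$ under a forced exchange of two given adjacent replicas, starting from $\Pi$, is at most $6{\cal E}(F)$.

The third is the usual cutwidth estimate \cite{martinelli}. Order $B_j$ column by column. At most $\omega=42\ell$ bonds of $G_{j-1}$ join an initial segment of $B_j$ to the rest of $B_j$. Indeed, the block is either a square of side $12\ell$ or a lattice with at most $20\ell$ active rows.

Let $\sigma$ and $\sigma'$ be as in the proof of Lemma 2. Let $\xi^i$ equal $\sigma'$ on the first $i$ sites of $B_j$ and $\sigma$ elsewhere, and let $\tilde\xi^i$ be defined with the roles reversed. The map $(\sigma,\sigma')\mapsto(\xi^i,\tilde\xi^i)$ is a bijection and changes the total energy by at most $2\omega W_{\max}$. So the distribution of $\xi^i$ is at most $e^{2b\omega}\mu_{j-1}$. It follows that
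\[
{\bf P}(\xi^{i-1}=\xi,\ \xi^i=\xi')\le e^{2b\omega}\min\{\mu_{j-1}(\xi),\mu_{j-1}(\xi')\}.
\]
For $\xi\neq\xi'$, this minimum is $r-1$ times the equilibrium Metropolis flow from $\xi$ to $\xi'$. Apply the Cauchy-Schwarz inequality along the path $\xi^0,\xi^1,\dots$. The mean square change of $F$, when $Q_j$ acts on the replica at position $R(j-1)$, is then at most
\begin{equation}
\Gamma\,{\cal E}(F),\qquad\Gamma=2rL^2e^{84b\ell}.
\label{block}
\end{equation}
The same bound holds for a complete resampling of replica $0$.

We now resample replica $k\ge1$ by carrying it down the positions, as in Ref.~\cite{madras}. Let $|F|\le1$ and let $X$ have distribution $\Pi$. For $i\le k$, put
\[
X[i,\sigma]=(X_0,\dots,X_{i-1},\sigma,X_i,\dots,X_{k-1},X_{k+1},\dots).
\]
The states $X[i,\sigma]$ and $X[i-1,\sigma]$ differ by one adjacent exchange. If $\sigma$ has distribution $\pi_i$ and is independent of $X$, then $X[i,\sigma]$ has the density (\ref{shift}) with respect to $\Pi$.

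Let $R(n-1)<k\le Rn$. Draw $\sigma^n$ from $\pi_k$, independently of $X$, and generate $\sigma^{n-1},\sigma^{n-2},\dots$ by the operations $Q_j$ as before. Starting from $X[k,\sigma^n]$, move $\sigma^n$ down to position $R(n-1)$ by exchanges and replace it with $\sigma^{n-1}$. Then move $\sigma^{n-1}$ down to position $R(n-2)$, and continue until the first complete resampling. This path has at most $2N$ steps.

Consider a step that starts from $X[i,\sigma^j]$, so that $R(j-1)\le i\le Rj$. Let $g(\sigma)\le2$ be the mean absolute change of $F$ in this step, given $\sigma^j=\sigma$. By the Cauchy-Schwarz inequality and the three estimates above,
\[
\pi_i(g)\le\sqrt{2\Gamma{\cal E}(F)} .
\]
Since $\pi_k\le e^{5b}\mu_n$, the distribution of $\sigma^j$ is at most $e^{5b}\lambda_j$. Also $\mu_j\le e^{5b}\pi_i$. By Lemma 2, the mean absolute change of $F$ in the step is at most
\[
Ce^{10b}\big[\sqrt{\Gamma{\cal E}(F)}+L^2\delta\big].
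\]

The last configuration of the path is independent of $X$ and of $\sigma^n$, and its position depends only on $k$. Two independent samples of replica $k$ can therefore be compared with the same final state. By the triangle inequality, resampling replica $k$ changes $F$ on average by at most $4N$ times the last bound. For $k=0$ the same conclusion follows directly from (\ref{block}). Resampling all the replicas in turn, we obtain
\begin{equation}
\|F-\langle F\rangle\|_1\le CN^2e^{10b}\big[\sqrt{\Gamma{\cal E}(F)}+L^2\delta\big],
\label{wpi}
\end{equation}
which is a form of weak Poincar\'e inequality \cite{rockner}. If $L\le20\ell$, all the resamplings are complete, Lemma 1 is not needed, and the term with $\delta$ is absent.

Choose $\ell=10+\lceil C[b+\ln(L/\epsilon)]/\kappa\rceil$, with $C$ large enough that $\delta\le1/2$ and the term with $\delta$ in (\ref{wpi}) is at most $\epsilon^2/4$. Then $\Gamma\le(e^bL/\epsilon)^{Cb/\kappa}$, where $b/\kappa=W_{\max}/w$. We apply (\ref{wpi}) to $P_tF$, which satisfies $|P_tF|\le1$ and, by the spectral theorem, ${\cal E}(P_tF)\le1/(2et)$. For $t\ge t_*$ and $C_1$ large enough, the right side of (\ref{wpi}) is at most $\epsilon^2/2$. Hence
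\[
\|P_tF-\langle F\rangle\|_2^2\le2\|P_tF-\langle F\rangle\|_1\le\epsilon^2,
\]
which is (a).

For (b), increase $C_1$ so that (a) holds with $\epsilon/(2N)$ in place of $\epsilon$. Suppose that stage $k-1$ ended exactly in equilibrium. Then stage $k$ starts from the density $\rho$ of Eq.~(\ref{shift}) with $i=0$. For every indicator function $F$, the error at the end of the stage is
\[
\big|\big\langle\rho\,(P_{t_*}F-\langle F\rangle)\big\rangle\big|\le\sqrt2\,\epsilon/(2N).
\]
The total variation errors of the $N$ stages at most add, and (b) follows. \hfill$\square$

\subsection{Tempering in the temperature: proof of Theorem 2}

Here the constants may depend on $J$ and $K$. The symbol $o(1)$ denotes a quantity that is arbitrarily small if $\beta$ is large and $L$ is large enough given $\beta$.

Apply Lemma 1 with $n=L^2$ and $\ell=\lfloor L/20\rfloor$, so that $\delta$ is exponentially small in $L$. The weight of $\Omega_0$ is continuous in $D$, and tends to $0$ as $D\to-\infty$ and to $1$ as $D\to+\infty$. Choose $D_L$ where it equals $1/3$. By symmetry, $\Omega_+$ and $\Omega_-$ have weights $1/3-O(\delta)$. All three phases are then relevant, and Lemma 1(ii) gives $a_m\le C/L^2$. By (\ref{geo}) and (\ref{peierls}),
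\[
z(\gamma)\le e^{-(\kappa-33)|\gamma|}.
\]

On the torus every droplet has at least four bonds. The logarithm of the sum in Eq.~(\ref{gas}) thus lies between $0$ and $\sum_\gamma z(\gamma)\le CL^2e^{-4\kappa}$. Since the three partition functions agree up to a bounded factor, $\beta|u_m|\le Ce^{-4\kappa}$ for large $L$.

Now let $|\beta'-\beta|\le\eta=c/L$. Passing from $\beta$ to $\beta'$ changes $\ln z(\gamma)$ by at most $C\eta(|\gamma|+|{\rm int}\,\gamma|)$, which is at most $|\gamma|$ if $c$ is small. So $z(\gamma)\le e^{-(\kappa-34)|\gamma|}$ throughout this interval.

We compute the mean energy $U_m(\beta')$ in the phase $\Omega_m$. The difference ${\cal H}-u_mL^2$ is a sum over the outermost droplets, each contributing at most $C|\gamma|^2$ in absolute value. A given droplet is outermost with probability at most $z(\gamma)$. Hence the droplets with five or more bonds contribute $O(e^{-5\kappa})$ per site.

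A droplet with four bonds is a single spin $s\ne m$, and has $z(\gamma)=e^{-4\beta W(m,s)}[1+o(1)]$. The probability that it is present and outermost equals $z(\gamma)$ times the probability that no droplet of the gas encloses it or is incompatible with it. The latter is $1-O(e^{-4\kappa})$. Uniformly in $\beta'$, we find
\begin{equation}
U_m(\beta')=4we^{-4\kappa}L^2\,[\,t_m+o(1)\,],\qquad t_m=\#\{s:\,W(m,s)=w\}.
\end{equation}
For $K>3J$ we have $t_0=0$ and $t_\pm=1$. For $K<3J$ we have $t_0=2$ and $t_\pm=1$. In both cases every $U_m(\beta')$ stays at distance at least $we^{-4\kappa}L^2$ from the energy $E=2we^{-4\kappa}L^2(t_0+t_+)$. The phase $\Omega_0$ lies on one side of $E$, and $\Omega_\pm$ on the other.

Let $\Delta\le C$ bound the energy change in one flip. For a phase with $U_m<E$, the exponential Chebyshev inequality gives
\[
{\bf P}_\beta({\cal H}\ge E-\Delta\,|\,\Omega_m)\le\exp\Big[-\eta(E-\Delta)+\int_{\beta-\eta}^{\beta}U_m(\beta')\,d\beta'\Big]\le e^{-\eta(we^{-4\kappa}L^2-\Delta)}.
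\]
The phases with $U_m>E$ are treated in the same way, using $\beta+\eta$. So at $\beta$ the band $|{\cal H}-E|\le\Delta$ has probability at most $e^{-c_2L}$, with $c_2>0$ depending on $\beta$. The regions below and above the band each have probability at least $1/4$.

This bound extends to every other temperature. Increasing $\beta$ can only decrease the ratio between the probability of the band and that of the region below it. Decreasing $\beta$ does the same with the region above it. The band therefore has probability at most $4e^{-c_2L}$ in every replica.

Finally, let ${\cal N}$ be the number of replicas with ${\cal H}<E$, and put $F=(-1)^{\cal N}$. In equilibrium the replicas are independent and one of them is at $\beta$, so $|\langle F\rangle|\le1/2$. Exchanges conserve ${\cal N}$, and a flip can change it only if the replica is in the band. The probability that $F$ changes before time $t$ is thus at most $4tN'L^2e^{-c_2L}$. The autocovariance is at least $3/4-8tN'L^2e^{-c_2L}$, and the theorem follows with $c_1=c_2/2$. \hfill$\square$

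\section{Conclusion}

We have shown that the PT can cross a first-order transition of a short-range model in polynomial time, provided the replicas differ in size. The same set of lattices works for all the models considered, at every low temperature and every value of the fields. For the BEG model with $K\ne3J$, the gain over the PT in temperature is exponential. Exchanges between temperatures, adjacent or not, conserve the number of low-energy replicas, and the Metropolis flips need an exponentially long time to change it.

The result has three limitations. It concerns equilibrium correlations and the initialization of Sec.~III, and does not bound the mixing time from an arbitrary configuration. The constants $\kappa_0$ and $C_1$ and the number of replicas are large and have not been optimized, so we make no claim about practical efficiency or about the particular temperatures simulated in Ref.~\cite{fiore}. Finally, the proof is two-dimensional. In three dimensions the dislocations become lines, and we expect their free energy to favor one of the phases unless it is compensated.

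\end{document}
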